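\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\WL}{\textsf{WL}}
\newcommand{\FT}{\textsf{FTWL}}
\newcommand{\qW}{q_{N,\nu}^{(\mathrm{WL})}}
\newcommand{\qF}{q_{N,\nu}^{(\mathrm{FT})}}
\newcommand{\Q}{Q_\nu^{(\beta)}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A classification of compact smallest eigenvalue expressions in Wishart-Laguerre ensembles with or without fixed trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the real Wishart-Laguerre ensemble of size $N\times M$, with or without a fixed trace, the law of the smallest eigenvalue can be written with one or two special functions, however large $N$ is. We determine all Dyson indices $\beta>0$ and all real $\nu=M-N>-1$ for which expressions of bounded complexity exist. The condition is that $\beta(\nu+1+j)/2$ is an integer for some integer $j\ge0$. In that case we give $j$-fold integral formulas for both ensembles and for their common microscopic limit. At finite $N$, the minimal linear differential equation of the unconstrained distribution has order exactly $1+\min(N,j)$, with $j$ the least admissible integer. Our main result is that, if there is no such integer, the microscopic distribution satisfies no linear differential equation with polynomial coefficients. In particular, for integer $\nu$ it satisfies one if and only if $\beta$ is rational.
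\end{abstract}

\tableofcontents

\section{Introduction}

The smallest eigenvalue of a Wishart-Laguerre (\WL) matrix controls the conditioning of random linear systems and models the lowest mode of the \textsf{QCD} Dirac operator. In the fixed-trace ensemble (\FT) it is the smallest Schmidt coefficient of a random bipartite pure state. These applications have prompted a long search for explicit expressions for its law.

Akemann and Vivo \cite{AV} found such expressions for the real \FT\ ensemble and all integers $M\geq N$, starting from Edelman's formulas \cite{Ed}. They involve elementary functions when $\nu=M-N$ is odd and Gauss hypergeometric functions when it is even. For the microscopic limit they discussed determinants and Pfaffians of Bessel functions. All these expressions are \emph{holonomic}: they solve a linear differential equation with polynomial coefficients. So does every polynomial in exponentials, powers, Bessel and hypergeometric functions of algebraic arguments. We use this property to give the word ``compact'' a precise meaning, and we ask for which $\beta$ and $\nu$ compact expressions exist.

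The answer is governed by the index
\begin{equation}\label{index}
j_*=\min\Big\{j\in\N_0:\ \tfrac\beta2(\nu+1+j)\in\Z\Big\},\qquad\min\emptyset=\infty .
\end{equation}
The results fall into two groups.
\begin{enumerate}
\item At finite $N$ we write both distributions as $j_*$-fold integrals (Theorem \ref{t1}). The minimal differential equation of the \WL\ distribution has order exactly $1+\min(N,j_*)$ (Theorem \ref{t2}).
\item In the microscopic limit we obtain a $j_*$-fold integral again (Theorem \ref{t3}). The limit law is holonomic if and only if $j_*<\infty$ (Theorem \ref{t4}).
\end{enumerate}

The earlier work is as follows; see \cite{FRS} for a recent account of the hard edge.
\begin{itemize}
\item The case $j_*=0$ is known for all $\beta$. Forrester \cite{Fo94} treated \WL, Chen, Liu and Zhou \cite{CLZ} treated \FT, and Kumar \cite{Ku} gave a recursion for both.
\item The case $\beta=1$ with even $\nu$ has $j_*=1$. It was solved in \cite{Ed} for \WL\ and in \cite{MBL,AV} for \FT. Pfaffian formulas, including the microscopic limit, are due to Akemann, Guhr, Kieburg, Wegner and Wirtz \cite{AG}.
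\item For all parameters the microscopic limit exists, by Ram\'irez and Rider \cite{RR}. At $\beta=2$ it is given by a Painlev\'e transcendent \cite{TW}.
\item Averages of characteristic polynomials raised to the powers $1$ and $-\beta/2$ obey differential systems and dualities \cite{Ka,De,DL}. The exponents obtained by adding these powers correspond to the degenerate fields of conformal field theory \cite{BPZ}.
\end{itemize}
That $j_*<\infty$ implies holonomicity follows quickly from the systems in the last item. The main work is the converse, for which we know of no earlier result at general $\beta$.

Section \ref{s2} fixes the notation. Section \ref{s3} treats finite $N,M$ and Section \ref{s4} the microscopic limit. The facts we use about Jack polynomials and the proofs of two estimates are in the appendices.

\section{\WL\ ensembles with and without fixed trace}\label{s2}

Let $\beta>0$, $\nu>-1$, $M=N+\nu$, and put
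\[
\tau=\beta/2,\qquad\alpha=\tau(\nu+1)-1>-1,\qquad n=\tau NM .
\]
The \WL\ eigenvalues have a density on $\R_+^N$ proportional to
\begin{equation}\label{jpdf}
\prod_{i=1}^N\lambda_i^\alpha e^{-\tau\lambda_i}\,|\Delta(\lambda)|^\beta ,\qquad\Delta(\lambda)=\prod_{i<k}(\lambda_k-\lambda_i).
\end{equation}
The \FT\ ensemble is obtained by conditioning on $\sum\lambda_i=1$. We write $\qW(x)$ and $\qF(x)$ for the probability that $\lambda_{\min}>x$. By homogeneity, a \WL\ spectrum is an \FT\ spectrum multiplied by an independent trace $\mathcal T$, and $\tau\mathcal T$ is Gamma distributed with shape $n$. Thus
\begin{equation}\label{lap}
\qW(x)=\frac{\tau^n}{\Gamma(n)}\int_0^\infty \qF(x/t)\,t^{n-1}e^{-\tau t}\,dt .
\end{equation}

At fixed $\beta,\nu$, the variable $N\lambda_{\min}$ of the \WL\ ensemble converges in law to a strictly positive limit \cite{RR}. Its distribution function is continuous by Lemma \ref{l2} below. Since $\mathcal T/N^2\to1$ in probability, the two ensembles share the limit
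\begin{equation}\label{lim}
\Q(y)=\lim_{N\to\infty}\qW\Big(\frac y{4N}\Big)=\lim_{N\to\infty}\qF\Big(\frac y{4N^3}\Big).
\end{equation}

The \emph{order} of a holonomic function is the least order of a non-zero linear differential operator with polynomial coefficients that annihilates it. Equivalently, it is the dimension of the span of the function and all its derivatives over the rational functions.

Finally, $j_*<\infty$ means exactly that
\begin{equation}\label{deg}
\alpha=m-\tau j\qquad\text{for some }m,j\in\N_0 ,
\end{equation}
because an integer $\alpha+\tau j>-1$ is non-negative.

\section{New results at finite $N,M$}\label{s3}

\subsection{Closed formulas and moments}

Let $C_\kappa$ be the Jack polynomials of Appendix \ref{aA}, and define the truncated exponential
\[
\Omega_m(X)=\sum_{\kappa:\ \kappa_1\le m}\frac{C_\kappa(X)}{|\kappa|!}.
\]
In finitely many variables this is a polynomial.

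\begin{theorem}\label{t1}
Assume \eqref{deg}, $N>j$ and $N\ge2$. Let $\langle\cdot\rangle$ be the average over $\omega\in(0,1)^j$ with density proportional to
\begin{equation}\label{jac}
\prod_{i=1}^j\omega_i^\alpha(1-\omega_i)^{\tau(N-j+1)-1}\,|\Delta(\omega)|^\beta .
\end{equation}
Put $\sigma=(1/\omega_1,\dots,1/\omega_j,1,\dots,1)\in\R^N$ and $S=\sum_i\sigma_i$. Then for $x>0$
\begin{align}
\qW(x)&=\big\langle e^{-\tau xS}\,\Omega_m(\tau x\sigma)\big\rangle,\label{fW}\\
\qF(x)&=\sum_{\kappa_1\le m}\frac{\Gamma(n)\,x^{|\kappa|}}{\Gamma(n-|\kappa|)\,|\kappa|!}\Big\langle C_\kappa(\sigma)\,(1-xS)_+^{\,n-1-|\kappa|}\Big\rangle.\label{fF}
\end{align}
\end{theorem}

\begin{proof}
The idea is to write the ensemble as a mixture of spiked ensembles with the integer exponent $m$. For $\beta=1$ this is a form of the singular matrix beta identity of Uhlig \cite{Uh}; see \cite{Ro20} for the related Riesz measures.

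Rescale the eigenvalues so that the exponential in \eqref{jpdf} is $e^{-\lambda_i}$. For $u\in\R_+^j$ let $\hat u=(u,0,\dots,0)\in\R^N$ and $d\rho(u)=\prod u_i^{\tau(N-j+1)-1}|\Delta(u)|^\beta du$. Let $\mathcal J$ be the kernel \eqref{A0}. For $|z_i|<1$, termwise integration with \eqref{A1} and \eqref{A2} gives
\[
\int\mathcal J(-z,\hat u)\,e^{-\sum u_i}d\rho(u)\ \propto\ \sum_\kappa\frac{[\tau j]_\kappa C_\kappa(-z)}{|\kappa|!}=\prod_{i=1}^N(1+z_i)^{-\tau j}.
\]
By the bound in \eqref{A3} this extends analytically to $\Re z_i>-1$. Set $z_i=\lambda_i-1$ and use the shift rule in \eqref{A3} in each argument. We get
\[
\prod_i\lambda_i^{\alpha}e^{-\lambda_i}\ \propto\ \prod_i\lambda_i^m\int\mathcal J(-\lambda,\sigma)\,d\rho(u),\qquad\sigma=1^N+\hat u .
\]
The integrand is positive. Multiply by $|\Delta(\lambda)|^\beta$ and integrate over $(\tau x,\infty)^N$ with \eqref{A4}. The result is $e^{-\tau xS}\Omega_m(\tau x\sigma)$ integrated against $\prod(1+u_i)^{-m-1-\tau(N-1)}d\rho(u)$. In the variables $\omega_i=1/(1+u_i)$ this measure is \eqref{jac}. The value at $x=0$ fixes the constant, which proves \eqref{fW}.

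In \eqref{fF} we have $|\kappa|\le mN$, so $n-1-|\kappa|\ge N-1>0$ and the right side is continuous. Inserting it into \eqref{lap} gives \eqref{fW} term by term. Injectivity of the Laplace transform proves \eqref{fF}.
\end{proof}

Integrating \eqref{fF} against $\ell x^{\ell-1}$ gives all moments of order $\ell>0$:
\begin{equation}
\mathbb E^{(\mathrm{FT})}\lambda_{\min}^\ell=\frac{\ell\,\Gamma(n)}{\Gamma(n+\ell)}\sum_{\kappa_1\le m}\frac{\Gamma(\ell+|\kappa|)}{|\kappa|!}\big\langle C_\kappa(\sigma)S^{-\ell-|\kappa|}\big\rangle .
\end{equation}
For $\beta=1$ and even $\nu$ take $m=\nu/2$ and $j=1$. Then $\langle\cdot\rangle$ is a single Beta average, and no recursion is needed. In this case \cite{AV} gave no closed form for the moments.

\subsection{The exact order}

Edelman's formulas for $\beta=1$ have order one for odd $\nu$ and order two for even $\nu$. The general rule is the following.

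\begin{theorem}\label{t2}
For all $\beta>0$, $\nu>-1$ and $N\ge1$, the function $\qW$ is holonomic of order exactly $1+\min(N,j_*)$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We use a recursion of the type studied in \cite{FR,Ku}. For real $\gamma$ and $0\le p\le N$ let
\[
J_p^\gamma(x)=\int_{\R_+^N}\prod_{i\le p}\frac1{t_i+x}\ \prod_{i=1}^N(t_i+x)^\gamma e^{-t_i}\,|\Delta(t)|^\beta dt ,
\]
so that $\qW(x/\tau)\propto e^{-Nx}J_0^\alpha(x)$. For $p\geq1$ let $K_p$ be the same integral with one more factor $1/(t_1+x)$. Multiply the integrand of $J_p$ by $t_1$, differentiate in $t_1$ and integrate. After symmetrising the Vandermonde terms this gives
\[
(\gamma-1)xK_p=(\gamma+\tau(p-1)+x)J_p-J_{p-1}+\tau(N-p)xJ_{p+1}.
\]
Also $J_p'=p(\gamma-1)K_p+(N-p)\gamma J_{p+1}$. Hence, for $0\le p\le N$,
\begin{equation}\label{rec}
xJ_p'=p\,(\gamma+\tau(p-1)+x)J_p-pJ_{p-1}+(N-p)(\gamma+\tau p)\,xJ_{p+1}.
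\end{equation}
So the order is at most $N+1$.

Suppose $j=j_*<N$. At $\gamma=-\tau j$ the last coefficient in \eqref{rec} vanishes for $p=j$. The span $V$ of $J_0^{-\tau j},\dots,J_j^{-\tau j}$ over $\C(x)$ is therefore closed under differentiation. If $J_0^\gamma\in V$, then $J_N^{\gamma+1}=J_0^\gamma\in V$, and solving \eqref{rec} for $J_{p-1}$ with $p=N,\dots,1$ gives $J_0^{\gamma+1}\in V$. After $m$ steps $J_0^\alpha\in V$, so the order is at most $j+1$.

\emph{Lower bound.} Put $F(x)=e^{-Nx}J_0^\alpha(x)/N!$. We continue $F$ from the upper half-plane across the negative axis. For $\Im x<0$ and $0\le k\le N$ define, with principal branches,
\[
D_k(x)=\int\prod_{i=1}^ku_i^\alpha e^{-u_i}\prod_{l=1}^{N-k}(t_l+x)^\alpha e^{-t_l-x}\prod_{i,l}(t_l+x-u_i)^\beta\,|\Delta(u)\Delta(t)|^\beta\frac{du\,dt}{k!\,(N-k)!},
\]
where $u\in\R_+^k$ and $t\in\R_+^{N-k}$. Since $\alpha>-1$, both $F$ and $D_k$ have continuous boundary values at $x=-y<0$.

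Let $B_l$ be the integral of $\prod|\lambda_i|^\alpha e^{-\lambda_i}|\Delta(\lambda)|^\beta$ over $-y<\lambda_1<\dots<\lambda_N$ with exactly $l$ negative coordinates. In $D_k$, any $k$ of the $N-l$ positive coordinates may be the $u_i$. Each other coordinate lying to the left of a $u_i$ contributes a phase $\zeta^{-1}$, where $\zeta=e^{i\pi\beta}$. Summing over the choices produces a Gaussian binomial coefficient:
\[
F(-y+i0)=\sum_le^{i\pi\alpha l}B_l,\qquad D_k(-y-i0)=\zeta^{-k(N-k)}\sum_le^{-i\pi\alpha l}\binom{N-l}{k}_{\!\zeta}B_l .
\]
Apply the polynomial identity $z^r=\sum_k\binom rk_\zeta\prod_{p<k}(z-\zeta^p)$ with $z=e^{-2\pi i\alpha}$ and $r=N-l$. By Morera's theorem the continuation of $F$ is
\[
\sum_{k=0}^Ns_kD_k,\qquad s_k=e^{2\pi i\alpha N}\zeta^{k(N-k)}\prod_{p=0}^{k-1}\big(e^{-2\pi i\alpha}-e^{2\pi i\tau p}\big).
\]
Note that $s_k\ne0$ exactly when $k\le j_*$.

Taylor expansion under the integral gives, in closed subsectors of the lower half-plane, a full and termwise differentiable expansion
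\[
D_k(x)\sim e^{-(N-k)x}x^{(N-k)(\alpha+\beta k)}\big(d_{k,0}+d_{k,1}x^{-1}+\cdots\big),\qquad d_{k,0}>0 .
\]
Let $L$ annihilate $F$, so that $\sum s_kLD_k=0$. On the negative imaginary axis the exponentials have distinct frequencies, and a non-zero trigonometric polynomial does not tend to zero. Looking at the highest surviving power of $x$, we see that $L$ annihilates the formal series of every $D_k$ with $s_k\neq0$. These $1+\min(N,j_*)$ series have distinct exponential factors and hence a non-zero Wronskian. The order of $L$ is at least their number.
\end{proof}

\section{New results in the large-$N,M$ limit}\label{s4}

\subsection{Closed formulas}

Each $C_\kappa$ is a polynomial in the power sums $p_k$. Let $\Omega_m(w;\gamma)$ be the value of $\Omega_m$ at $p_1=\gamma+\sum w_i$ and $p_k=\sum w_i^k$ for $k\ge2$.

\begin{theorem}\label{t3}
Assume \eqref{deg}. Average over $t\in\R_+^j$ with density proportional to $\prod t_i^\alpha e^{-t_i}|\Delta(t)|^\beta$. Then
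\begin{equation}\label{fQ}
\Q(y)=e^{-\tau y/4}\Big\langle e^{-\sum w_i}\,\Omega_m(w;\tau y/4)\Big\rangle,\qquad w_i=\frac{\tau^2y}{4t_i}.
\end{equation}
\end{theorem}

\begin{proof}
Put $x=y/4N$ and $\omega_i=t_i/\tau N$ in \eqref{fW}. The density of $t$ converges in $L^1$ to the stated one, and the power sums of $\tau x\sigma$ converge to the stated values. The terms of $\Omega_m$ are non-negative, and those of degree $k$ add up to at most $p_1^k/k!$. So the integrand lies in $[0,1]$ and converges pointwise.
\end{proof}

For example, let $m=j=1$, so that $0<\beta<4$ and $\alpha=1-\tau$. Using $C_{(1^k)}/k!=e_k/\prod_{i<k}(1+\tau i)$ and $s=\sqrt y$, we find
\[
\Q=\frac{2\,\tau^{2-\tau}\Gamma(1/\tau)}{\Gamma(2-\tau)}\Big(\frac s2\Big)^{3-\tau-1/\tau}e^{-\tau s^2/4}\Big[I_{1/\tau-1}(s)K_{2-\tau}(\tau s)+I_{1/\tau}(s)K_{1-\tau}(\tau s)\Big].
\]
At $\beta=1$ this is $e^{-s^2/8-s/2}[(1+2/s)I_1(s)+I_2(s)]$. Minus its $s$-derivative is the $\nu=2$ density of \cite{AV}.

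\subsection{The classification}

\begin{theorem}\label{t4}
Let $\beta>0$ and $\nu>-1$. The function $\Q$ is holonomic if and only if $\beta(\nu+1+j)/2$ is an integer for some $j\in\N_0$. Under \eqref{deg} its order is at most $2^{m+j}$.
\end{theorem}

Thus for integer $\nu$ a compact expression exists exactly when $\beta$ is rational. For $\beta=1,2$ it exists exactly when $\nu\in\Z$, and for $\beta=4$ exactly when $2\nu\in\Z$.

The rest of this section proves the theorem. Put $g(y)=e^{\tau y/4}\Q(y)$ and $\epsilon_N=\tau/4N$. For real $\mu_1,\dots,\mu_k$ with sum $\alpha$ define
\[
G_N(y_1,\dots,y_k)=\frac1{Z_N}\int_{\R_+^N}\prod_{i=1}^N\Big[e^{-\epsilon_Nt_i}\prod_{a=1}^k(t_i+y_a)^{\mu_a}\Big]|\Delta(t)|^\beta dt ,
\]
where $Z_N$ is the integral at $y_1=\dots=y_k=0$. A shift of the eigenvalues shows that $G_N(y,\dots,y)=e^{\tau y/4}\qW(y/4N)$. The following estimate is proved in Appendix \ref{aB}.

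\begin{lemma}\label{l1}
Let $W>0$ be $C^1$ on $[0,\infty)$ with $|tW'/W|\le W_0$. Under the probability density proportional to $\prod W(t_i)e^{-\epsilon_Nt_i}|\Delta(t)|^\beta$,
\[
\mathbb E\sum_i\frac Y{t_i+Y}=\frac{\sqrt Y}2+O(1)\qquad(0<Y\le N),
\]
with a constant depending only on $\beta$ and $W_0$.
\end{lemma}

\begin{lemma}\label{l2}
The $G_N$ are locally uniformly bounded on $(\C\setminus(-\infty,0])^k$. If $\mu_a=1$, then $y_a$ may range over $\C$. Every subsequential limit $G$ equals $g$ on the diagonal. For each $a$ with $\mu_a\in\{1,-\tau\}$ it satisfies
\begin{equation}\label{bpz}
\frac\tau{\mu_a^2}y_a\partial_a^2G+\partial_aG-\frac\tau4G+\sum_{l\ne a}\frac{(\mu_l/\mu_a)\,y_a\partial_aG-y_l\partial_lG}{y_a-y_l}=0 .
\end{equation}
For $|y|\ge1$ and $|\arg y|\le\pi-\varepsilon$ we have
\begin{equation}\label{b1}
|g(y)|\le e^{C_\varepsilon\sqrt{|y|}},\qquad g(|y|)\ge e^{-C\sqrt{|y|}} .
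\end{equation}
If moreover $(\mu_1,\mu_2)=(\alpha+\tau,-\tau)$ and $Y=\Re y'\ge1$, then
\begin{equation}\label{b2}
|G(y,y')|\le\exp\big(C_\varepsilon\sqrt{|y|}-\tau\sqrt Y+C_\varepsilon\log Y\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G_N\ge|G_N|$ be the integral with $|t_i+y_a|$ in place of $t_i+y_a$. Then $\mathcal G_N(1,\dots,1)\le e^{\tau/4}$. For $|\arg y_a|\le\pi-\varepsilon$ we have $|t+y_a|\ge c_\varepsilon(t+|y_a|)$. So Lemma \ref{l1} applies to $W=\prod|t+y_a|^{\mu_a}$, and it bounds the gradient of $\log\mathcal G_N$ in $y_a$ by $C_\varepsilon(|y_a|^{-1/2}+|y_a|^{-1})$.

Integrating this bound gives local boundedness; for $\mu_a=1$ use $|t+y_a|\le t+|y_a|$. It also gives \eqref{b1}, where the lower bound starts from a point at which $\Q>0$. For real $y'$ and $\mu_2=-\tau$, Lemma \ref{l1} gives $\partial_{y'}\log\mathcal G_N=-\tau/(2\sqrt{y'})+O(1/y')$. Since $\mathcal G_N(y,y')\le\mathcal G_N(y,\Re y')$, \eqref{b2} follows.

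For \eqref{bpz}, put $S_l=\sum_i(t_i+y_l)^{-1}$ and $S'=\sum_i(t_i+y_a)^{-2}$. Integration by parts along the vector field $t_i/(t_i+y_a)$ shows that inserting
\[
y_a\big(\tau S_a^2+(1-\tau-\mu_a)S'\big)+(\mu_a+\epsilon_Ny_a)S_a-\frac\tau4+\sum_{l\ne a}\mu_l\frac{y_aS_a-y_lS_l}{y_a-y_l}
\]
into the integral gives zero. The derivative $\partial_l$ inserts $\mu_lS_l$, and $\partial_a^2$ inserts $\mu_a^2S_a^2-\mu_aS'$. For $\mu_a\in\{1,-\tau\}$ we have $1-\tau-\mu_a=-\tau/\mu_a$. Letting $N\to\infty$ gives \eqref{bpz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}, sufficiency]
If $m=j=0$ then $g=1$. Otherwise take $k=m+j$, with $m$ exponents equal to $1$ and $j$ equal to $-\tau$. By \eqref{bpz} and induction, every derivative of $G$ is a combination of the $2^k$ square-free derivatives with rational coefficients. So with $\partial=\sum_a\partial_a$ there is a non-trivial relation $\sum_{i\le2^k}c_i\,\partial^iG=0$ with polynomials $c_i$.

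We restrict it to the diagonal as in \cite{Li}. Divide the $c_i$ by their highest common power of $y_2-y_1$, set $y_2=y_1$, and repeat with $y_3,\dots,y_k$. The relation stays non-trivial and becomes an equation for $g$.
\end{proof}

\subsection{Two auxiliary equations}

From now on $j_*=\infty$. We use both values $\mu\in\{1,-\tau\}$. Take $(\mu_1,\mu_2)=(\alpha-\mu,\mu)$, write $y=s^2$ with $\Re s>0$, and regard $g$ as a function of $s$. For $H(s,r)=G(s^2,r^2s^2)$, equation \eqref{bpz} with $a=2$ becomes
\begin{equation}\label{pde}
H_{rr}-\mu^2s^2H=A(r)H_r+B(r)\,sH_s ,
\end{equation}
where
\[
A=\frac{1-2\mu^2/\tau}r-\frac{2br}{r^2-1},\qquad B=\frac{2\mu^2}{\tau(r^2-1)},\qquad b=\frac{\alpha\mu}\tau .
\]
The equation is invariant under $r\to-r$. A series $H=\sum_pF_p(s)(r^2-1)^p$ solves it if and only if, with $F_{-1}=0$,
\begin{equation}\label{Frec}
(p+1)(p+b)F_{p+1}=\Big(\frac{\mu^2}{2\tau}s\partial_s-p\Big(p-1+b+\frac{\mu^2}\tau\Big)\Big)F_p+\frac{\mu^2s^2}4F_{p-1}.
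\end{equation}
Since $j_*=\infty$, neither $b=\alpha/\tau$ nor $b=-\alpha$ lies in $-\N_0$. Every holomorphic $f$ therefore determines a unique series $H_f$ with $F_0=f$. It depends linearly on $f$, and $H_g=G(s^2,r^2s^2)$.

For a centre $s_0$ with $T=|s_0|$, and $\Lambda\ge0$, let
\[
\|h\|_{R,\Lambda}=\sup_{|s-s_0|\le R}e^{-\Lambda|s-s_0|}|h(s)| .
\]
The next lemma is proved in Appendix \ref{aB}.

\begin{lemma}\label{l3}
Fix $0<\delta<1/2$, and let $f$ be holomorphic on $|s-s_0|\le\delta T$.
\begin{enumerate}
\item[(i)] With $C$ depending on $\beta,\nu,\delta,\Lambda$,
\[
\|F_p\|_{3\delta T/4,\Lambda}\le\big((CT)^p/p!+C^p\big)\|f\|_{\delta T,\Lambda}.
\]
\item[(ii)] For large $T$, the function $H_f$ continues analytically along the segments $[1,\pm i\eta]$ and $[1,1-iK]$, for fixed $\eta,K>0$. Along them
\[
\|H_f\|_{\delta T/2,0}+\|\partial_rH_f\|_{\delta T/2,0}\le e^{(C_1+C_0K)T}\|f\|_{\delta T,0}.
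\]
Here $C_0$ depends only on $\beta,\nu$, and $C_1$ does not depend on $K$.
\end{enumerate}
\end{lemma}

\subsection{Proof of necessity}

Suppose that $j_*=\infty$ and that $g$ is holonomic. We continue $g$ slightly past the imaginary axis and isolate its leading exponential $e^{cs}$ there. Each of the two equations \eqref{pde} then forces $c$ into a discrete set, and the two sets are disjoint.

\paragraph{Step 1: the part of exponential type.}
By the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Wa}, a linear equation with rational coefficients has, in any sufficiently narrow sector at infinity, a basis of solutions asymptotic to its formal solutions. Hence for large $|s|$ and $|\arg s-\pi/2|\le\varepsilon_0$ the continuation of $g$ is a finite sum
\begin{equation}\label{HT}
g=\sum_ie^{\vartheta_i(s)}a_i(s),\qquad a_i(s)=s^{\gamma_i}(\log s)^{l_i}\big(\chi_i(s)+o(1)\big).
\end{equation}
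The $\vartheta_i$ are distinct polynomials in a root of $s$ without constant term. The $a_i$ are holomorphic and the $\gamma_i$ are real. Each $\chi_i$ is a non-zero finite combination of purely imaginary powers of $s$. So $\chi_i$ is bounded, and on every ray it stays away from zero along some sequence tending to infinity.

Shrink $\varepsilon_0$ so that the leading monomial of every non-zero $\vartheta_i$ and $\vartheta_i-\vartheta_k$ has non-vanishing real part in the sector, except possibly on the imaginary axis. The exponentials are then strictly ordered by size in each half of the sector.

Write $g=f+f_>$, where $f$ collects the terms with $\deg\vartheta_i\le1$ in $s$. Then $|f|\le e^{C|s|}$ in the whole sector. In the right half, $g$ obeys \eqref{b1}, so every exponential in $f_>$ must decay there. Thus for some $\rho>0$
\begin{equation}\label{small}
|f_>(s)|\le e^{-|s|^{1+\rho}}\quad\text{for large $s$ in closed subsectors of }\ \tfrac\pi2-\varepsilon_0\le\arg s<\tfrac\pi2 .
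\end{equation}
The sum $f$ is not empty. Otherwise the two-constants theorem, applied to $g$ in annular sectors between $\arg s=-\pi/4$ and a ray of \eqref{small}, would contradict the lower bound in \eqref{b1}.

Let $\vartheta(s)=cs+o(s)$, with $c\in\C$, be the dominant exponent of $f$ in the left half of the sector. Fix a small $\varepsilon<\varepsilon_0/4$, to be specified in Step 2, and put $\eta=\varepsilon/2$ and $\delta=\varepsilon/8$. Let $s_0\to\infty$ on the ray $\arg s=\pi/2+\varepsilon$, along a sequence on which the corresponding $\chi_i$ stays away from zero. Then $|f(s_0)|\ge e^{-(|c|+1)T}$, and
\begin{equation}\label{loc}
\frac{f(s_0+h)}{f(s_0)}\to e^{ch}\ \text{ locally uniformly},\qquad\|f\|_{\delta T,\Lambda}\le C|f(s_0)|\ \text{ for }\Lambda\ge|c|+1 .
\end{equation}

\paragraph{Step 2: boundary conditions.}
For $\mu=1$ let $H_f^\pm$ be the continuations along $[1,\pm i\eta]$, and put
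\[
\Phi(f)=\big(H_f^+(s,i\eta)-H_f^-(s,-i\eta),\ \ \partial_rH_f^+(s,i\eta)+\partial_rH_f^-(s,-i\eta)\big).
\]
For $\mu=-\tau$ put $\Phi(f)=(H_f,\partial_rH_f)(s,1-iK)$. We claim that, for suitable fixed $\varepsilon$ and $K$, in both cases
\begin{equation}\label{Phi}
|\Phi(f)(s)|\le|f(s_0)|\qquad\text{for }|s-s_0|\le\delta T .
\end{equation}

Consider the region $|\log(|s|/T)|\le1$, $-\varepsilon\le\arg s-\pi/2\le\varepsilon_0/2$. By Lemma \ref{l3}(ii), $|\Phi(f)|\le e^{(C_2+3C_0K)T}$ there. Here $C_2$, like $C_3$ below, is independent of $K$.

On the side $\arg s=\pi/2-\varepsilon$ we use $\Phi(f)=\Phi(g)-\Phi(f_>)$. The last term is smaller than any exponential in $T$, by \eqref{small} and Lemma \ref{l3}(ii).
\begin{itemize}
\item For $\mu=1$, the function $H_g$ is entire and even in $r$, so $\Phi(g)=0$.
\item For $\mu=-\tau$, the point $rs$ stays in the right half-plane along the segment, so $H_g=G(s^2,r^2s^2)$ there. For large $K$ and $|r-(1-iK)|\le1$ we have $\Re(r^2s^2)\ge K^2|s|^2/4$. Then \eqref{b2} and Cauchy's estimate give $|\Phi(g)|\le e^{(C_3-\tau K/6)T}$ for large $T$.
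\end{itemize}

In the coordinate $\log s$ the region is a rectangle whose sides are bounded below. The disc in \eqref{Phi} lies within $3\varepsilon$ of the midpoint of the side just considered. So the harmonic measure $\varpi$ of that side, seen from the disc, tends to $1$ as $\varepsilon\to0$, uniformly in $T$. Fix $\varepsilon$ so that $\varpi\tau/6-3C_0(1-\varpi)\ge\tau/12$. The two-constants theorem bounds $|\Phi(f)|$ on the disc by $e^{(C_4-\tau K/12)T}$, with $C_4$ independent of $K$. A large fixed $K$ gives \eqref{Phi}.

\paragraph{Step 3: a maximum principle.}
Let $r(t)$ be the following path, parametrised by arc length.
\begin{itemize}
\item For $\mu=-\tau$ it is $[1,1-iK]$, and we put $H=H_f$.
\item For $\mu=1$ it is the broken line from $1$ through $i\eta$ to $-1$. We put $H=H_f^+(s,r)$ on its first half and $H=H_f^-(s,-r)$ on its second half. This solves \eqref{pde}, and the jump of $(H,H_r)$ at $i\eta$ is $\Phi(f)$.
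\end{itemize}
Since $\arg s_0=\pi/2+\varepsilon$, our choice of $\eta$ and $\delta$ gives, on both paths,
\begin{equation}\label{prog}
\Re\big(|\mu|\,s\,r'(t)\big)\ge c_1T\qquad\text{for }|s-s_0|\le\delta T,
\end{equation}
with a fixed $c_1>0$. Remove from the path the points within $v_0/T$ of $\pm1$, where $v_0$ is a large constant.

Write $\|\cdot\|=\|\cdot\|_{\delta T/4,\Lambda}$. Cauchy's estimate on circles of radius $1/\Lambda$ gives
\[
\|H_s\|\le e\Lambda\big(\|H\|+e^{-\Lambda\delta T/4}\|H\|_{\delta T/2,0}\big).
\]
By Lemma \ref{l3}(ii), $\|H\|_{\delta T/2,0}\le e^{C_5T}|f(s_0)|$, with $C_5$ independent of $\Lambda$. Fix $\Lambda\ge\max(|c|+1,4C_5/\delta)$. Then $\|H_s\|\le e\Lambda(\|H\|+|f(s_0)|)$.

The functions $U_\pm=H\pm H_r/(|\mu|s)$ satisfy
\[
\partial_rU_\pm=\pm|\mu|s\,U_\pm\pm E,\qquad E=\frac{AH_r+BsH_s}{|\mu|s}.
\]
Let $\mathcal U$ be the supremum of $\|U_+\|+\|U_-\|$ over the shortened path. On that path $|A|+|B|\le C(1+T/v_0)$, so
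\[
\|E\|\le C\Lambda(1+T/v_0)\big(\mathcal U+|f(s_0)|\big).
\]
Integrate the equation for $U_-$ forwards and the one for $U_+$ backwards. By \eqref{prog}, both propagators are bounded by $e^{-c_1T|t-t'|}$.

The data at the ends near $\pm1$ are at most $C(v_0)|f(s_0)|$, by Lemma \ref{l3}(i) and \eqref{loc}. The data at $1-iK$ and the jump at $i\eta$ are bounded by \eqref{Phi}. Hence
\[
\mathcal U\le C(v_0)|f(s_0)|+\frac{C\Lambda}{c_1}\Big(\frac1T+\frac1{v_0}\Big)\big(\mathcal U+|f(s_0)|\big).
\]
For large fixed $v_0$ and all large $T$ the last term can be absorbed. We conclude that there is a constant $C_6$ such that, for every fixed $v\ge v_0$ and all large $T$,
\begin{equation}\label{bdd}
\big|H_f\big(s_0,r(v/T)\big)\big|\le C_6|f(s_0)| .
\end{equation}

\paragraph{Step 4: quantisation.}
By \eqref{loc}, $f^{(k)}(s_0)/f(s_0)\to c^k$ for each $k$. Induction in \eqref{Frec} then gives $F_p(s_0)/(s_0^pf(s_0))\to\varphi_p$, where $\varphi_0=1$, $\varphi_{-1}=0$ and
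\[
(p+1)(p+b)\varphi_{p+1}=\frac{c\mu^2}{2\tau}\varphi_p+\frac{\mu^2}4\varphi_{p-1}.
\]
The generating function of this recursion is
\[
\varphi(w)=\sum_p\varphi_pw^p=e^{-|\mu|w/2}\,{}_1F_1(a;b;|\mu|w),\qquad a=\frac b2+\frac{c|\mu|}{2\tau}.
\]
We have $s_0(r(v/T)^2-1)\to2ve^{i\psi}$, where $e^{i\psi}=s_0r'(0)/T$ is fixed and $|\psi|<\pi/2$ by \eqref{prog}. Lemma \ref{l3}(i) justifies termwise passage to the limit, so \eqref{bdd} gives $|\varphi(2ve^{i\psi})|\le C_6$ for all $v\ge v_0$.

Unless $a\in-\N_0$, Kummer's function satisfies ${}_1F_1(a;b;z)\sim\Gamma(b)e^zz^{a-b}/\Gamma(a)$ on this ray, and $\varphi$ is unbounded. Therefore $a\in-\N_0$ for both values of $\mu$:
\[
\frac{\alpha+c}{2\tau}=-j\quad(\mu=1),\qquad\qquad\frac{c-\alpha}2=-m\quad(\mu=-\tau),
\]
with $j,m\in\N_0$. Eliminating $c$ gives $\alpha=m-\tau j$. This contradicts $j_*=\infty$ and completes the proof of Theorem \ref{t4}. \qed

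\section{Conclusions}

The distinction between odd and even $\nu$ in the real ensemble is the case $\beta=1$ of the index $j_*$. When $j_*$ is finite, the smallest eigenvalue law is a $j_*$-fold integral, with or without fixed trace and also in the microscopic limit. When $j_*$ is infinite, the order of the \WL\ law is $N+1$, and the limit law is not holonomic.

Two finer questions are not settled here. We have not determined the order of the \FT\ law at finite $N$. In the limit we proved only the bound $2^{m+j}$ on the order, whereas the level of the associated null vector \cite{BPZ} suggests the exact value $(m+1)(j+1)$ for $j=j_*$.

\appendix
\section{Hypergeometric functions of matrix argument}\label{aA}

The Jack polynomials $C_\kappa$ have parameter $1/\tau$ and are normalised by $\sum_{|\kappa|=k}C_\kappa(X)=(\sum X_i)^k$. Their monomial coefficients are non-negative. Put $[a]_\kappa=\prod_{(i,l)\in\kappa}(a+l-1-\tau(i-1))$ and, for $X,Y\in\C^N$,
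\begin{equation}\label{A0}
\mathcal J(X,Y)=\sum_\kappa\frac{C_\kappa(X)C_\kappa(Y)}{|\kappa|!\,C_\kappa(1^N)} .
\end{equation}
We use the following facts \cite[Chapters 12, 13]{Fo}, \cite{BF}. For $|z_i|<1$,
\begin{equation}\label{A1}
\sum_\kappa\frac{[a]_\kappa C_\kappa(z)}{|\kappa|!}=\prod_i(1-z_i)^{-a},\qquad[\tau N]_\kappa C_\kappa(1^j)=[\tau j]_\kappa C_\kappa(1^N).
\end{equation}
Under the density proportional to $\prod u_i^ae^{-u_i}|\Delta(u)|^\beta$ on $\R_+^j$, with $a>-1$,
\begin{equation}\label{A2}
\mathbb E\,C_\kappa(u)=[a+1+\tau(j-1)]_\kappa\,C_\kappa(1^j).
\end{equation}
The kernel $\mathcal J$ is positive for real arguments \cite{Ro99}, and
\begin{equation}\label{A3}
\mathcal J(X+x1^N,Y)=e^{x\sum Y_i}\mathcal J(X,Y),\qquad|\mathcal J(X,Y)|\le e^{(\max_i\Re X_i)\sum Y_i}\quad(Y\in\R_+^N).
\end{equation}
Finally, the normalisation and the smallest eigenvalue law of the $\beta$-Wishart ensemble \cite{DEKV} state that, for $m\in\N_0$, $x\geq0$ and $\sigma_i>0$,
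\begin{equation}\label{A4}
\int_{(x,\infty)^N}\prod_i\lambda_i^m\,|\Delta(\lambda)|^\beta\mathcal J(-\lambda,\sigma)\,d\lambda\ \propto\ \prod_i\sigma_i^{-m-1-\tau(N-1)}\,e^{-x\sum\sigma_i}\,\Omega_m(x\sigma).
\end{equation}
The constant is independent of $x$ and $\sigma$.

\section{Two estimates}\label{aB}

\begin{proof}[Proof of Lemma \ref{l1}]
Put $v_i=1/(t_i+Y)$, $X=Y\sum v_i$ and $m_k=\mathbb EX^k$. Integration by parts along the vector field $Yt_iv_i$ gives
\[
\mathbb E\Big[\tau X^2-\frac{\tau Y}4+(1-\tau)Y^2\sum v_i^2+\epsilon_NYX+Y\sum v_i\frac{t_iW'(t_i)}{W(t_i)}\Big]=0 .
\]
The last three terms are $O(X)$, so $m_2=Y/4+O(m_1)$. Since $m_1^2\le m_2$, we get $m_1\le\sqrt Y/2+C$. This settles $Y\le1$.

Now let $Y\ge1$ and multiply the vector field by $X$. This adds the term $-Y^2\sum t_iv_i^3=O(X)$, so $m_3=Ym_1/4+O(Y)$. The inequality $m_2^2\le m_1m_3$ becomes $Y^2/16\le Ym_1^2/4+O(Y^{3/2})$. Hence $m_1\ge\sqrt Y/2-C$.
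\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Cauchy's estimate gives $\|h'\|_{R-d,\Lambda}\le e(\Lambda+1/d)\|h\|_{R,\Lambda}$.

(i) Unfolding \eqref{Frec} writes $F_p$ as a sum of at most $2^p$ products of single and double steps applied to $f$. Allow each derivative a loss of radius $\delta T/4p$, so that $s\partial_s$ costs at most $C(T+p)$. Since $|k+b|\ge c(k+1)$ for all $k\in\N_0$, a step from $k$ to $k+1$ costs at most $C(T+p)/(k+1)$. A step from $k-1$ to $k+1$ costs at most $C(T+p)^2/(k(k+1))$. The total is at most $C^p(T+p)^p/p!$, and $p^p\le e^pp!$ gives the claim.

(ii) Part (i) with $\Lambda=0$ gives the bound $e^{CT}\|f\|_{\delta T,0}$ in a fixed neighbourhood of $r=1$. Beyond it, \eqref{pde} is a first-order system $\partial_rh=\mathcal Ah$ for $h=(H,H_r/T)$, with
\[
\|\mathcal Ah\|_{R-d,0}\le C(T+1/d)\|h\|_{R,0}.
\]
Here $C$ depends only on $\beta$, $\nu$ and a bound for $|A|+|B|$.

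On a segment of length $\ell$, allow a loss of radius $\delta T/8k$ in each step of the $k$th Picard iterate. The Picard series is then bounded by
\[
\sum_k\frac{(C\ell)^k}{k!}\Big(T+\frac{8k}{\delta T}\Big)^k\le2e^{2C\ell T}
\]
for large $T$. Apply this once on each of $[1,\pm i\eta]$ and $[1,1-i]$, outside the neighbourhood of $1$, which contributes to $C_1$. Apply it once more on $[1-i,1-iK]$, where $|A|+|B|$ is bounded in terms of $\beta,\nu$ alone. This gives the term $C_0K$.
\end{proof}

\end{document}
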